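\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[A linear bound on common stabilizations]{A linear bound on common stabilizations of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Johnson states that Heegaard splittings of genus $p$ and $q$ of a closed orientable 3-manifold have a common stabilization of genus at most $\frac{3}{2}p + 2q - 1$. We give a short proof of the weaker bound $2p + 6q + C$, where $C$ is a universal constant. The proof applies to every closed orientable 3-manifold and uses no thin position. It does not recover Johnson's constants.
\end{abstract}

\maketitle

Let $M$ be a closed, connected, orientable 3-manifold. A \textit{Heegaard splitting} $(\Sigma, H^-_\Sigma, H^+_\Sigma)$ divides $M$ along a surface $\Sigma$ into an ordered pair of handlebodies. Our isotopies will preserve this order, so the bound below also holds if the order is ignored. Adding an unknotted handle to $\Sigma$ is called \textit{stabilization}. By the theorem of Reidemeister~\cite{reid} and Singer~\cite{sing}, any two splittings of $M$ become isotopic after enough stabilizations, and one would like to know how many are needed.

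For splittings of genus $p \geq q$, Rubinstein and Scharlemann found a common stabilization of genus at most $8p + 5q - 9$ when $M$ is non-Haken~\cite{rs1}, and a quadratic bound in general~\cite{rs2}. Examples of Hass, Thompson and Thurston~\cite{htt} show that genus $p+q$ can be necessary. Related examples are due to Bachman~\cite{bachman}, Johnson~\cite{jlower} and Takao~\cite{takaolower}. The best upper bound in the literature is $\frac{3}{2}p + 2q - 1$, stated for all $M$ by Johnson~\cite{jupper}. His argument runs through an axiomatic theory of thin position and a normal form for surfaces in $\Sigma \times [0,1]$.

The aim of this work was a simpler proof of Johnson's theorem, and \textit{it falls short of that aim}. We obtain a linear bound in the same generality, but with larger coefficients and an additive constant that we have not computed.

\begin{Thm}
\label{mainthm}
There is a constant $C$, independent of $M$, such that any two Heegaard splittings $(\Sigma, H^-_\Sigma, H^+_\Sigma)$ and $(R, H^-_R, H^+_R)$ of $M$, of genera $p$ and $q$, have a common stabilization of genus at most $2p + 6q + C$.
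\end{Thm}

One reason to record this weaker result is that we could not verify a step in the last section of~\cite{jupper}. A spine is built there from vertical arcs whose endpoints are carried along by a moving surface, and its local maxima are counted. An endpoint may lie on a horizontal annulus that is pushed repeatedly up across one spine of $\Sigma$ and down across the other, and we do not see why the count survives this. We do not claim that Johnson's bound is false. Nothing below depends on~\cite{jupper}.

The idea is to cut $M$ into small blocks so that each of the two splittings is described by an order on the same blocks. We then pass from one order to the other a few blocks at a time, keeping the genus bounded throughout.

Several ingredients come from earlier work. The blocks are read off from the Rubinstein--Scharlemann graphic~\cite{rs1}, in the form given by Kobayashi and Saeki~\cite{ks}, Johnson~\cite{jstable} and Takao~\cite{takao}. Their nerve is essentially the Stein factorization, viewed as a shadow as in Costantino--Thurston~\cite{ct}, and Section~\ref{disksect} amounts to collapsing it. Paying one handle for each local extremum is the idea of the first section of~\cite{jupper}. Bounding annuli by counting handles is in the spirit of Scharlemann and Schultens~\cite{ss}, and Lemma~\ref{verticallem} is an elementary relative of Schultens's classification~\cite{schultens}.

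Section~\ref{handlesect} collects facts about handle decompositions. Sections~\ref{blocksect} and~\ref{disksect} construct and simplify the blocks, and Section~\ref{movesect} shows that moving one block has bounded cost. In Section~\ref{regionsect} we construct an intermediate splitting, which we join to both given splittings in Section~\ref{hybridsect}. Theorem~\ref{mainthm} is proved in Section~\ref{mainthmsect}.

\section{Handle decompositions}
\label{handlesect}

A \textit{cobordism} is a compact orientable 3-manifold $B$ whose boundary is divided along loops into subsurfaces $\partial_- B$ and $\partial_+ B$, possibly empty. A \textit{decomposition} of $B$ is a handle decomposition built on a collar of $\partial_- B$. If it has $h_i$ handles of index $i$, its \textit{cost} and \textit{dual cost} are
\[ c = h_1 - h_0, \qquad c^* = h_2 - h_3. \]
We identify decompositions related by isotopies, handle slides, reordering, and creation or cancellation of pairs of index $(0,1)$ or $(2,3)$. Creating a pair of index $(1,2)$ is a \textit{stabilization}. When cobordisms are stacked, their decompositions stack and the costs add. A stabilization of one layer is a stabilization of the whole.

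A \textit{path} is a sequence of decompositions related by stabilizations and destabilizations, and its \textit{height} is the largest cost that occurs. We use two standard facts; see~\cite{cerf, laud, schultens, takao}. First, any two decompositions of a cobordism are joined by a path. Second, a decomposition of $M$ of cost $c$ determines a Heegaard splitting of genus $c+1$, up to isotopy, whose first handlebody is the union of the 0- and 1-handles. Stabilization is unique up to isotopy, so a path of height $N$ in $M$ yields a common stabilization of genus $N+1$.

Write $b_0$ for the number of components. Counting Euler characteristics and components gives
\begin{gather}
c - c^* = \tfrac{1}{2}\bigl(\chi(\partial_- B) - \chi(\partial_+ B)\bigr), \label{euler} \\
c \geq b_0(\partial_- B) - b_0(B), \qquad c^* \geq b_0(\partial_+ B) - b_0(B). \label{connect}
\end{gather}
If $B$ is connected and its boundary is non-empty and contains no sphere, then
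\begin{equation}
\label{positive}
c \geq 0 \quad \text{and} \quad c^* \geq 0.
\end{equation}
Indeed, the first inequality follows from~\eqref{connect} unless $\partial_- B$ is empty. In that case the 0- and 1-handles form a handlebody of genus $c+1$, and this genus is positive because $\partial B$ has positive genus. The second inequality is dual.

Suppose that a decomposition of $M$ of cost $c$ is stacked from non-empty cobordisms $U$ and $V$, in that order. Then $c = c^*(U) + c(V) - \frac{1}{2}\chi(\partial U)$ by~\eqref{euler}. Since $M$ is connected, $b_0(U) + b_0(V) \leq b_0(\partial U) + 1$. So~\eqref{connect} gives
\begin{equation}
\label{level}
b_0(\partial U) - \tfrac{1}{2}\chi(\partial U) \leq c + 1.
\end{equation}

\begin{Lem}
\label{fliplem}
\textup{(a)} Let $F$ be a compact, connected, orientable surface and $\gamma$ a union of components of $\partial F$. The cobordism $F \times [0,1]$ with $\partial_- = (F \times \{0,1\}) \cup (\gamma \times [0,1])$ has a decomposition of cost one if $\gamma$ is empty, and of cost zero otherwise.

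\textup{(b)} Let $G \subset \partial_- B$ be an annulus or a torus, each of whose boundary loops is either contained in $\partial_+ B$ or disjoint from it. Transferring $G$ from $\partial_- B$ to $\partial_+ B$ raises the least cost of $B$ by at most one. It does not raise the least cost if $G$ meets $\partial_+ B$.
\end{Lem}

\begin{proof}
For (a), decompose $F$ relative to $\gamma$, using one 0-handle if $\gamma$ is empty and none otherwise. Each $k$-handle of $F$ gives a $(k+1)$-handle of $F \times [0,1]$.

For (b), work upside down. Build $B$ as before, alongside a separate collar of $G$, and then fill the gap between the two copies of $G$. The gap is a cobordism as in (a), with $\gamma = G \cap \partial_+ B$. This proves the statement for $c^*$. It follows for $c$ by~\eqref{euler}, since $\chi(G) = 0$.
\end{proof}

Let $Z$ be an orientable circle bundle over a compact connected surface $S$, with $\partial_\pm Z$ the preimages of 1-manifolds $\partial_\pm S$. A handle decomposition of $S$ relative to $\partial_- S$ lifts to $Z$: over each $k$-handle lie a $k$-handle and a $(k+1)$-handle. We call the resulting decomposition \textit{vertical}. Its cost is the number of 1-handles in $S$. Put $\epsilon_\pm = 1$ if $\partial_\pm S$ is empty and $\epsilon_\pm = 0$ otherwise.

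\begin{Lem}
\label{verticallem}
All vertical decompositions of $Z$ destabilize to a single \emph{standard} decomposition, whose cost is $-\chi(S) + \chi(\partial_- S) + \epsilon_- + \epsilon_+$.
\end{Lem}

\begin{proof}
Cancel handles in $S$ until there are $\epsilon_-$ 0-handles and $\epsilon_+$ 2-handles. Each cancellation lifts to one of index $(1,2)$ and one of index $(0,1)$ or $(2,3)$, and hence to a destabilization. The number of 1-handles left is as stated. It is classical that two such decompositions of a surface differ by isotopies and handle slides (see for example~\cite{gk}). These lift to isotopies and slides in $Z$.
\end{proof}

\section{Blocks}
\label{blocksect}

\begin{Def}
A \textit{block system} is a division of $M$ into finitely many compact connected submanifolds, called \textit{blocks}, that locally looks like the product of an interval with a trivalent tiling of the plane. A \textit{face} is a component of the intersection of two blocks. A \textit{seam} is a loop along which three blocks meet.
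\end{Def}

Given a total order on the blocks, call a face \textit{outgoing} for the earlier of its two blocks and \textit{incoming} for the later. Each block $B$ becomes a cobordism, with $\partial_- B$ the union of its incoming faces. Decompositions of the blocks then stack to a decomposition of $M$. Exchanging two consecutive blocks that have no common face changes nothing.

A \textit{model} is the diffeomorphism type of a block together with its division into faces. Below, a \textit{finite list} or a \textit{bounded} quantity is always independent of $M$ and of the splittings.

\begin{Lem}
\label{blocklem}
There is a block system for $M$ with two orders $f$ and $g$ such that:
\begin{enumerate}
\item every face is a disk, an annulus or a pair of pants;
\item the models of the blocks belong to a finite list;
\item for each order, the blocks have decompositions with at most one handle each, and these stack to give $\Sigma$ for the order $f$ and $R$ for the order $g$.
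\end{enumerate}
\end{Lem}

\begin{proof}
Let $f$ and $g$ be Morse functions representing $\Sigma$ and $R$. After a small perturbation, $\varphi = (g,f) : M \to \mathbb{R}^2$ is a stable map~\cite{takao}. Its singular set is a link consisting of fold points and finitely many cusps. The image of this link, the \textit{graphic}, is a curve with cusps and transverse crossings. The critical points of $f$ and $g$ lie over the points where the graphic is horizontal and vertical, respectively~\cite{jstable, takao}. Call these points, the cusps and the crossings \textit{special}. We may assume that no special point is of two kinds, that no two share a coordinate, and that the two slopes at a crossing have different absolute values.

Surround each special point by a small rectangle whose sides each meet the graphic at most once. At a crossing this is arranged by the choice of aspect ratio, and at a cusp by putting a corner between the two branches. Extend the sides to lines, and add closely spaced horizontal and vertical lines that miss the rectangles. We obtain a grid in general position in which each edge meets the graphic at most once and each tile contains at most one special point. Make the grid trivalent by stretching each vertex into a very short edge of slope $-1$.

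The blocks are the components of the preimages of the tiles. A face contains at most one singular point, which is a fold point, so (1) holds. The graphic meets each tile in at most two arcs. A stable map from an orientable 3-manifold to the plane has only finitely many types of connected fibers, each with a standard neighborhood~\cite{klp, levine, saeki}. This gives (2).

To define the order $f$, take the rows of tiles from bottom to top. Within a row, order the tiles so that wherever the graphic crosses from one tile to the next, it passes from the earlier to the later in the direction of increasing $f$. This is possible because each edge imposes at most one condition and the tiles of a row form a path. Blocks over the same tile are disjoint and may be ordered arbitrarily.

There is a gradient-like vector field for $f$ that crosses every face from the earlier block to the later. The conditions are open and convex, so it suffices to satisfy them at each point of each face. At a regular point of $\varphi$, lift one of the vectors $(\pm\frac{1}{2}, 1)$. Both cross the horizontal and short edges correctly, and on a vertical edge the sign is dictated by the order. At a fold point, use the tangent to the singular link along which $f$ increases.

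This field decomposes each block, with one handle for each critical point of $f$ in it, and the decompositions stack to that of $f$. The order $g$ is defined in the same way using columns.
\end{proof}

\section{Disks and spheres}
\label{disksect}

Suppose that a face $D$ between blocks $B_1$ and $B_2$ is a disk, and let $B_3$ be the third block along $\partial D$. To \textit{collapse} $D$, remove a thin neighborhood $K = D \times [-1,1]$ from $B_1 \cup B_2$ and add it to $B_3$. The face $D$ and the seam $\partial D$ disappear, and the other two faces along that seam are capped off.

\begin{Lem}
\label{collapselem}
For any order, decompositions of the old blocks induce decompositions of the new blocks that stack to the same decomposition of $M$.
\end{Lem}

\begin{proof}
Say $B_1$ precedes $B_2$. If $B_3$ comes between them, then $K$ is a product cobordism added to $B_3$ along a loop dividing $\partial_- B_3$ from $\partial_+ B_3$. No new handles are needed.

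If $B_3$ comes first, then $K$ is a new 2-handle of $B_3$. The disk $D$ was a component of $\partial_+ B_1$ and is now incoming. The old handles of $B_1$ therefore leave an extra boundary sphere, which we fill with a 3-handle. This 3-handle meets $K$ along just one of its two sides, so the two cancel. The case in which $B_3$ comes last is dual.
\end{proof}

Each collapse removes a seam, so after finitely many collapses every face is a sphere, an annulus or a pair of pants. Cut $M$ along the sphere faces and cap each one off with a 3-handle in the earlier block and a 0-handle in the later. We obtain closed manifolds $M_1, \dots, M_r$. Each has a block system whose faces are annuli and pairs of pants, with two orders and two \textit{inherited} decompositions.

Let $\Sigma_i$ and $R_i$ be the resulting Heegaard splittings of $M_i$, of genera $p_i$ and $q_i$. Amalgamation along a sphere is connected sum. Thus $\Sigma$ is the connected sum of the $\Sigma_i$ and $k$ standard splittings of $S^1 \times S^2$, where $k + r - 1$ is the number of spheres. Likewise $R$ is the connected sum of the $R_i$ along the same spheres, and
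\begin{equation}
\label{sums}
p = k + \sum p_i, \qquad q = k + \sum q_i.
\end{equation}

A collapse or capping alters a block and its decomposition in one of finitely many prescribed ways. It also removes a seam or a boundary sphere from that block, so each block is altered a bounded number of times. Moreover, a decomposition with at most one handle is determined by its cobordism. Hence the final blocks, together with their inherited decompositions, belong to a finite list.

\section{Moving blocks}
\label{movesect}

From here until Section~\ref{mainthmsect}, $M$ denotes one of the manifolds $M_i$, and we assume that it has at least two blocks. Every block then satisfies~\eqref{positive}.

\begin{Def}
A block is \textit{round} if it is a solid torus whose faces are longitudinal annuli, that is, the product of a polygon and a circle. All other blocks are \textit{core} blocks.
\end{Def}

Identify each block with its model. For each model and each choice of incoming faces, fix a \textit{preferred} decomposition of least cost. For a round block we take the standard vertical one, which has least cost by~\eqref{connect} and~\eqref{positive}. For an order $f$, write $c_f(B)$ for the least cost of the block $B$, and put $c(f) = \sum_B c_f(B)$.

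The next lemma holds for any block system whose faces are annuli and pairs of pants and whose models belong to a finite list.

\begin{Lem}
\label{movelem}
Each of the following changes is realized by a path whose height exceeds the initial cost by a bounded amount:
\begin{enumerate}
\item replacing the inherited decomposition of one block by the preferred one;
\item moving one block to a new place in the order, where this block and the blocks it passes carry preferred decompositions before and after the move.
\end{enumerate}
\end{Lem}

\begin{proof}
In (1) there are finitely many pairs of decompositions to consider, and each pair is joined by some path.

The move in (2) is a sequence of exchanges of consecutive blocks $B$, $B'$. Only boundedly many of these involve a common face. Such an exchange replaces one decomposition of the cobordism $B \cup B'$ by another. An annulus or a pair of pants has finitely many diffeomorphisms up to isotopy, since the boundary is not fixed pointwise. So there are finitely many possibilities for $B \cup B'$ and its two decompositions, and again we choose a path for each.
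\end{proof}

\begin{Lem}
\label{corelem}
Let $B$ be a core block, with least cost $c$ for some order. If $c \geq 1$ then $\partial_- B$ has at most $2c$ components. If $c = 0$ then $\partial_- B$ is either empty, or connected and not an annulus.
\end{Lem}

\begin{proof}
By~\eqref{connect} there are at most $c+1$ components. Suppose that $c = 0$ and $\partial_- B$ is an annulus. Then $c^* = \frac{1}{2}\chi(\partial_+ B) \leq 0$ by~\eqref{euler}, so $c^* = 0$ by~\eqref{positive}. Both $\partial_- B$ and $\partial_+ B$ are non-empty, so all 0- and 3-handles can be cancelled, and then no handles remain. Thus $B$ is the product of an annulus and an interval. Its faces must be parallel annuli, so $B$ is round, a contradiction.
\end{proof}

\section{Delaying the regions}
\label{regionsect}

A \textit{region} is a component of the union of the round blocks. It is a circle bundle over a surface tiled by polygons. For each region $Z$, let $B_Z$ be the last block in the order $g$ that is contained in $Z$ or adjacent to $Z$.

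We define a decomposition $\delta$ of $M$ by treating each region as a single piece and attaching it late. Keep the core blocks in the order $g$. Insert each region $Z$ immediately before $B_Z$ if $B_Z$ is a core block, and in the place of $B_Z$ if $B_Z \subset Z$. Give the core blocks their preferred decompositions and the regions their standard ones.

\begin{Lem}
\label{deltalem}
The cost of $\delta$ satisfies $c(\delta) \leq 4c(g)$.
\end{Lem}

\begin{proof}
In this proof, incoming and outgoing refer to $g$ unless $\delta$ is mentioned. Fix a region $Z$ with base $S$. A \textit{run} is a component of $\partial Z \cap \partial_- B$, where $B$ is a core block. Each run is an annulus or a torus. For $j = 0,1,2$, let $a_j$ be the number of annular runs with exactly $j$ boundary loops in the interior of $\partial_- B$. Let $\sigma_-$ and $\sigma_+$ be the numbers of blocks in $Z$ with no incoming faces and with no outgoing faces, respectively. We claim that
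\begin{equation}
\label{regioncost}
\sum_{Y \subset Z} c_g(Y) = -\chi(S) + a_2 - a_0 + \sigma_- + \sigma_+ .
\end{equation}

By Lemma~\ref{verticallem}, the left side is $\sigma_- + \sigma_+ + \sum_Y (i_Y - v_Y - 1)$. Here $i_Y$ is the number of incoming faces of $Y$, and $v_Y$ is the number of seams at which $Y$ is the last of the three blocks. Comparing with the numbers of polygons, edges and vertices of $S$ gives
\[ \sum_Y (i_Y - v_Y - 1) = -\chi(S) + v - e, \]
where $e$ is the number of faces contained in runs, and $v$ is the number of seams of $Z$ at which the last block is a core block. These seams are the seams interior to runs, together with the boundary loops of runs that are interior to $\partial_- B$. So a torus run contributes $0$ to $v - e$, and a run counted by $a_j$ contributes $j-1$. This proves~\eqref{regioncost}.

In $\delta$, the surface $\partial_+ Z$ consists of the runs on $B_Z$. The annuli among these, say $a$ of them, are all counted by $a_2$, because $B_Z$ comes after every other block that meets $Z$. The standard decomposition of $Z$ costs $-\chi(S) + a + \epsilon_- + \epsilon_+$. If $\epsilon_- = 1$ then the first block of $Z$ has no incoming faces. If $\epsilon_+ = 1$ then $B_Z$ lies in $Z$ and has no outgoing faces. Hence $\epsilon_\pm \leq \sigma_\pm$.

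Every other run is transferred from $\partial_- B$ to $\partial_+ B$. By Lemma~\ref{fliplem}(b), this costs at most $a_2 - a + \kappa$, where $\kappa$ is the number of torus runs not on $B_Z$. The core blocks undergo no other changes. Comparing with~\eqref{regioncost} and summing over the regions, we find
\[ c(\delta) \leq c(g) + \sum_Z a_0 + \sum_Z \kappa. \]

A run counted by $a_0$ is an annulus component of $\partial_- B$ for a core block $B$. So $\sum a_0 \leq 2c(g)$ by Lemma~\ref{corelem}.

Finally, cut $M$ along all the tori counted by $\sum \kappa$. Each resulting piece $N$ is a cobordism decomposed by $g$, and each of the tori appears once in some $\partial_+ N$. The last block $B$ of $N$ has no outgoing faces. For such a face would lie in one of the tori, so $B$ would lie in a region $Z$. But $B_Z$ also lies in $N$, which forces $B = B_Z \subset Z$, and then $B$ has no outgoing faces after all.

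Upside down, the decomposition of $N$ therefore begins with $b_0(\partial_+ N) + 1$ separate pieces, namely $B$ and a collar of $\partial_+ N$. The dual cost of $B$ is non-negative and the remaining handles must join these pieces, so $c^*(N) \geq b_0(\partial_+ N)$. Summing over $N$ gives $\sum \kappa \leq c(g)$.
\end{proof}

\section{Hybrid decompositions}
\label{hybridsect}

We will join $f$ to $\delta$ through decompositions that follow $\delta$ on a growing submanifold $W$ and follow $f$ outside it. To control what happens along $\partial W$, we first refine the block system.

Thicken each seam $s$ to a solid torus $K_s$, and thicken the rest of each face $F$ to a product $K_F$. Each block $B$ shrinks to a copy $B^\circ$. We call the $B^\circ$, $K_F$ and $K_s$ \textit{parts}, and say that they \textit{involve} the one, two or three blocks that meet along $B$, $F$ or $s$. The parts form a block system to which Lemma~\ref{movelem} applies. If two parts are adjacent, the blocks involved in one include those involved in the other. For a union of blocks $W$, let $W^\circ$ be the union of the parts that involve only blocks of $W$.

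For the order $f$, the \textit{group} of $B$ consists of the parts whose last involved block is $B$. Thus it consists of $B^\circ$ and one \textit{collar} for each component of $\partial_- B$, made up of the $K_F$ and $K_s$ for the faces and interior seams of that component. In the \textit{usual order} on a group, the $K_F$ come first, then the $K_s$, then $B^\circ$. All the $K_F$ and $K_s$ are then product cobordisms, and $B^\circ$ is a copy of the cobordism $B$. So listing the groups in the order $f$ reproduces the decomposition given by $f$.

We realize $\delta$ on the parts in the same way, assigning each part to the last core block or region that it involves. The group of a core block is taken in the usual order. The group of a region $Z$ is a copy of $Z$ made of round parts, and it carries the standard decomposition.

\begin{Def}
Let $W$ be a union of blocks. An order on the parts outside $W^\circ$ is \textit{adapted} to $W$ if it lists them group by group in the order $f$, subject to the following rules.
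\begin{enumerate}
\item The group of a block outside $W$ is in the usual order.
\item For a block in $W$, each part of a collar that is not in $W^\circ$ is adjacent to a part of that collar which is earlier or in $W^\circ$. The one exception is that a collar with no part in $W^\circ$ begins with some $K_F$.
\end{enumerate}
\end{Def}

Adapted orders exist because collars are connected.

Let $U$ be the union of an initial segment of blocks for $g$. Let $W = W(U)$ be the union of the core blocks in $U$ and the regions $Z$ with $B_Z \subset U$. Then $W \subset U$, and $W$ is an initial segment for $\delta$. Every block adjacent to a region in $W$ also lies in $W$. A \textit{hybrid} for $W$ is the decomposition $\delta$ on $W^\circ$, followed by the remaining parts in an adapted order with their preferred decompositions.

\begin{Lem}
\label{hybridlem}
Every hybrid has cost at most $2c(f) + 6c(g) + 1$.
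\end{Lem}

\begin{proof}
If $W$ is empty or all of $M$, the cost is $c(f)$ or $c(\delta)$. Assume otherwise, and let $X$ be the closure of $M \setminus W$. Write $c(\delta) = c_W + c_X$, where the two terms come from $W$ and $X$.

Consider the group of a block $B$ outside $W$. A part in $W^\circ$ adjacent to this group involves only blocks that precede $B$ in $f$, so it came before the group already. The group therefore still costs $c_f(B)$.

Now let $B$ lie in $W$, and consider the parts of its group outside $W^\circ$. For a part $K_F$, both copies of $F$ are incoming. By Lemma~\ref{fliplem}(a), it costs nothing if an adjacent $K_s$ precedes it, and at most one otherwise. A part $K_s$ is the product of a hexagon and a circle. Its face on $B^\circ$ is incoming, as are the three consecutive faces on parts not involving $B$. By rule (2), at least one of the other two faces is incoming. So $\partial_- K_s$ is connected and $K_s$ costs nothing.

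The group of $B$ thus contributes at most $m(B)$, the number of its collars with no part in $W^\circ$. This is the number of components of $\partial_- B$, for the order $f$, that are contained in $\partial W$.

If $m(B) > 0$ then $B$ is a core block, since the regions in $W$ have no faces in $\partial W$. By Lemma~\ref{corelem}, either $m(B) \leq 2c_f(B)$, or $m(B) = 1$ and $\partial_- B$ is a torus or contains a pair of pants. Let $n$ be the number of faces in $\partial W$ that are pairs of pants. Adding up, the hybrid costs at most
\[ c_W + 2c(f) + n + b_0(\partial W). \]

Pairs of pants occur only between core blocks, and $U$ and $W$ contain the same core blocks. Hence $n = -\chi(\partial U)$, and~\eqref{level} gives
\[ b_0(\partial U) + \tfrac{1}{2}n \leq c(g) + 1, \qquad \text{and so} \qquad \tfrac{1}{2}n \leq c(g). \]
Every component of $X$ contains a block outside $U$: a core block of $X$ is such a block, and for a region $Z \subset X$ we may take $B_Z$. Thus $b_0(X) \leq b_0(\partial U)$. Applying~\eqref{connect} to $X$, we get $b_0(\partial W) \leq c_X + b_0(\partial U)$.

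The cost is therefore at most $c(\delta) + 2c(f) + 2c(g) + 1$, and Lemma~\ref{deltalem} completes the proof.
\end{proof}

\begin{Lem}
\label{pathlem}
There is a universal constant $C_0$ such that the inherited decomposition for $f$, of cost $c$, is joined to $\delta$ by a path of height at most $2c + 6c(g) + C_0$.
\end{Lem}

\begin{proof}
Pass to the parts, and replace inherited decompositions by preferred ones, one at a time, using Lemma~\ref{movelem}(1). No replacement raises the cost, so $c(f) \leq c$. We arrive at the hybrid for $W = \emptyset$. The hybrid for $W = M$ is $\delta$.

Enlarge $U$ by one block $B$, so that $W$ grows to $W'$. By Lemma~\ref{hybridlem}, it suffices to join a given hybrid for $W$ to some hybrid for $W'$ by a path whose height exceeds the initial cost by a bounded amount.

Suppose that $B$ is a core block. Then $W'$ consists of $W$, $B$ and the regions $Z$ with $B_Z = B$, which we call \textit{new}. We proceed in four steps.

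First, move the parts of $(W \cup B)^\circ$ that involve $B$ to just after $W^\circ$, and reorder what remains of the groups of $B$ and its neighbors so that the order is adapted to $W \cup B$. Only boundedly many parts move, so Lemma~\ref{movelem}(2) applies.

Second, consider the parts that involve a block of a new region. These parts, and all parts adjacent to them, lie in $(W')^\circ$. So we can bring them forward to just after $(W \cup B)^\circ$, keeping their relative order, without changing the decomposition. None of them is adjacent to a part outside $(W')^\circ$, so the order on the remaining parts is adapted to $W'$.

Third, move the boundedly many parts of $(W')^\circ$ that involve $B$ to the end of $(W')^\circ$, in their usual order for $\delta$. Again Lemma~\ref{movelem}(2) applies.

The parts that now lie between $W^\circ$ and this last group make up the groups of the new regions for $\delta$. These groups are mutually disjoint. Each is stacked from round parts with vertical decompositions, so its decomposition is vertical. The fourth step is to destabilize each to the standard decomposition by Lemma~\ref{verticallem}. The result is a hybrid for $W'$.

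If $B$ is round, then either $W' = W$, or $W'$ is the union of $W$ and the region $Z$ with $B_Z = B$. In the latter case only the second and fourth steps are needed.
\end{proof}

\section{The main theorem}
\label{mainthmsect}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Construct the manifolds $M_i$ and the splittings $\Sigma_i$, $R_i$ as in Sections~\ref{blocksect} and~\ref{disksect}. We claim that, for a universal constant $C$, the splittings $\Sigma_i$ and $R_i$ have a common stabilization of genus at most $2p_i + 6q_i + C$.

If $M_i$ is a single block, then its two decompositions belong to a finite list and the claim is immediate. Otherwise, suppose first that $q_i \leq p_i$. The inherited decompositions have costs $p_i - 1$ and $q_i - 1$, and $c(g) \leq q_i - 1$. Lemma~\ref{pathlem} joins $\Sigma_i$ to $\delta$ by a path of height at most $2p_i + 6q_i + C_0$.

The decomposition $\delta$ depends only on $g$, and Section~\ref{hybridsect} does not require the orders $f$ and $g$ to be different. Taking $f = g$, the same lemma joins $R_i$ to $\delta$ by a path of height at most $8q_i + C_0 \leq 2p_i + 6q_i + C_0$. This proves the claim when $q_i \leq p_i$. If $p_i < q_i$, exchange the roles of the two splittings and note that $2q_i + 6p_i \leq 2p_i + 6q_i$.

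Isotopies and stabilizations of a summand carry over to a connected sum of Heegaard splittings. We can therefore turn $\Sigma$ into $R$ by replacing $\Sigma_i$ with $R_i$ for $i = 1, \dots, r$ in turn. During the $i$th replacement the genus is at most
\[ k + \sum_{j < i} q_j + (2p_i + 6q_i + C) + \sum_{j > i} p_j, \]
which by~\eqref{sums} is at most $2p + 6q + C$. Hence $\Sigma$ and $R$ have a common stabilization of at most this genus.
\end{proof}

\end{document}
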